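\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bias}{bias}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The size of the weight spectrum of codes associated with the Grassmannians $G(\ell,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many distinct weights the $q$-ary Grassmann code $C(\ell,m)$ has. Let $n$ be its length. For fixed $\ell\ge3$ and $q\ge q_0(\ell)$, where $q_0(3)=16$, we show that the number is $n^{1-1/(\ell-1)+o(1)}$ as $m\to\infty$. In particular $C(3,m)$ has $n^{1/2+o(1)}$ weights. The lower bound holds for every $q$, and the weights that prove it form an arithmetic progression. The upper bound comes from a divisibility theorem for the weight of an alternating form in terms of the codimension of its singular tuples. For every $q$ we obtain the same count for the weights that are not exponentially close to the average weight, and we find an asymptotic formula for the logarithm of the number of codewords of low weight.
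\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\bF$ be the field with $q$ elements, $p$ its characteristic, and $V=\bF^m$. The $\ell$-dimensional subspaces of $V$ form the Grassmannian $G(\ell,m)$, which the Pl\"ucker map places in $\bP(\wedge^\ell V)$. Evaluating linear forms at its rational points gives the Grassmann code $C(\ell,m)$, introduced by Ryan \cite{Ryan} in the binary case and by Nogin \cite{Nogin} in general. It has dimension $\binom m\ell$ and length
\[ n=|G(\ell,m)|=q^{\ell(m-\ell)+O(1)} . \]
A codeword is an alternating $\ell$-linear form $\omega$ on $V$, or an $\ell$-form for short. Its weight $\wt(\omega)$ counts the $\ell$-dimensional subspaces on which $\omega$ is not zero. The spectrum of the code is the list of weights together with their multiplicities. We write $N(\ell,m,q)$ for the number of distinct nonzero weights. \\

Nogin showed that $N(2,m,q)=\lfloor m/2\rfloor$ \cite{Nogin} and found the five weights of $C(3,6)$ \cite{Nogin2}. Kaipa and Pillai \cite{KP} found the ten weights of $C(3,7)$. These computations go through a classification of forms under $GL(m,\bF)$. For general $\ell$ and $m$, the minimum weight is in \cite{Nogin}, the second weight was found by Datta and Dutta \cite{DD}, and its codewords were classified by Khaneja and Singh \cite{KS}. In their last section Kaipa and Pillai point out that the number of classes of $3$-forms grows with $q$ once $m>8$. They expect the number of weights to be bounded below by a polynomial in $q$ as well. \\

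We determine the order of growth of $N(\ell,m,q)$ without classifying forms. Throughout, $\ell\ge3$ is fixed and
\[ \rho=\frac{\ell(\ell-2)}{\ell-1} . \]
The main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eq:main}
 q^{(\rho-\varepsilon)m}\;\le\;N(\ell,m,q)\;\le\;(m+1)\,q^{\rho m}.
\end{equation}
The lower bound holds for all $q$ once $m\ge m_0(\ell,\varepsilon)$. The upper bound holds for all $m$ once $q\ge q_0(\ell)$, and $q_0(3)=16$. For smaller $q$ we prove it with an extra factor $(3/2)^m$. In terms of the length, \eqref{eq:main} says that
\[ N(\ell,m,q)=n^{1-\frac1{\ell-1}+o(1)} . \]
Thus the number of weights is logarithmic in $n$ for $\ell=2$, about $n^{1/2}$ for $\ell=3$, and about $n^{2/3}$ for $\ell=4$. For large $m$ this confirms the expectation in \cite{KP}, and shows that the degree of the polynomial is $(\frac32+o(1))m$. \\

Section \ref{sec:formula} expresses the weight by an exponential sum. In Section \ref{sec:lower} we build forms whose weights have prescribed $p$-adic digits, which gives the lower bound. Section \ref{sec:upper} proves that a weight far from the average is divisible by a high power of $p$, which gives the upper bound. Section \ref{sec:low} treats the low weights and their multiplicities for arbitrary $q$. It is the only section that uses the recent theorem of Chen and Ye \cite{ChenYe} on partition rank.

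\section{A formula for the weight of an $\ell$-form}\label{sec:formula}

Fix a nontrivial additive character $\psi$ of $\bF$. Let $\ord$ be the $p$-adic valuation, normalized by $\ord(q)=1$. We write $\iota_x\omega$ for the form obtained by putting $x$ in the first argument of $\omega$.

\begin{definition}
For an $\ell$-form $\omega$ on $V$ put
\[ S(\omega)=\sum_{x_1,\dots,x_\ell\in V}\psi\big(\omega(x_1,\dots,x_\ell)\big),\qquad \bias(\omega)=q^{-\ell m}S(\omega). \]
Let $Z(\omega)$ be the variety of singular tuples, that is, of $(x_1,\dots,x_{\ell-1})$ with $\omega(x_1,\dots,x_{\ell-1},\cdot)=0$.
\end{definition}

The bias of any multilinear form is defined in the same way, as the average of $\psi$ over its values.

\begin{proposition}\label{prop:formula}
Put $w_\infty=q^{\ell m-1}/|SL(\ell,\bF)|$. Then
\begin{equation}\label{eq:formula}
 \wt(\omega)=w_\infty\big(1-\bias(\omega)\big),\qquad S(\omega)=q^m\,|Z(\omega)(\bF)| .
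\end{equation}
If $\omega$ vanishes on a subspace of codimension $s$, then $\bias(\omega)\ge q^{-\ell s}$.
\end{proposition}

\begin{proof}
Each nonzero value of $\omega$ is taken on exactly $|SL(\ell,\bF)|\wt(\omega)$ tuples. Hence $S(\omega)=q^{\ell m}-q\,|SL(\ell,\bF)|\wt(\omega)$. Summing over $x_\ell$ first gives the second formula.

Suppose $\omega$ vanishes on a subspace $U$ of codimension $s$. Random vectors $x_1,\dots,x_{\ell-1}$ lie in $U$ with probability $q^{-(\ell-1)s}$. When they do, the tuple is singular if $x_{\ell-1}$ satisfies $s$ further linear conditions.
\end{proof}

So counting weights is the same as counting the values of the positive integer $S(\omega)$. The average weight $(1-1/q)n$ equals $w_\infty(1-O(q^{\ell-m}))$.

\section{Forms with prescribed weights}\label{sec:lower}

We shall build a form out of a small control space and many copies of one block. A point of the control space carries an address $j$ and switches on $j$ blocks. Each active block multiplies the contribution of that point by a number of negative valuation. A further term stores one digit at each address, so that the weight becomes a number written out in these digits.

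\subsection{Isotropic subspaces of the control space}

Let $H$ be a vector space over $\bF$, and let $X\subset\bP(H)$ be the common zero set of some quadratic forms. Write each of them as $Q=\sum_\nu a^\nu b^\nu$ with $a^\nu,b^\nu\in H^*$. Put $E=H\otimes\bF^\ell$. For $a\in H^*$ let $a_i=a\otimes e^i\in E^*$, where $e^1,\dots,e^\ell$ are the coordinates on $\bF^\ell$. Let $R\subset\wedge^2E^*$ be spanned by the forms
\begin{equation}\label{eq:R}
 a_i\wedge b_i,\qquad a_i\wedge b_j+a_j\wedge b_i,\qquad \sum_\nu a^\nu_i\wedge b^\nu_j ,
\end{equation}
for all $a,b\in H^*$, all $i,j$ and all the given $Q$. Call a subspace of $E$ isotropic if every form in $R$ vanishes on it. Encoding a variety by rank one conditions in this way is in the spirit of \cite{Reineke}.

\begin{proposition}\label{prop:isotropic}
A subspace of $E$ of dimension at least $2$ is isotropic if and only if it lies in $x\otimes\bF^\ell$ for some $x\in X$.
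\end{proposition}

\begin{proof}
On $x\otimes\bF^\ell$ the form $a_i$ restricts to $a(x)e^i$. So the first two kinds of form in \eqref{eq:R} vanish there, and the third restricts to $Q(x)\,e^i\wedge e^j$. It remains to show that two independent vectors $u=\sum u_i\otimes e_i$ and $u'=\sum u'_i\otimes e_i$, on which the first two kinds vanish, lie in a common $x\otimes\bF^\ell$.

Put $u(T)=\sum T_iu_i$ and $u'(T)=\sum T_iu_i'$, with indeterminates $T_i$. The hypothesis says that $u(T)\wedge u'(T)=0$. If the $u_i$ span a space of dimension at least $2$, then two coordinates of $u(T)$ are coprime linear forms. This forces $u'$ to be a scalar multiple of $u$, which is excluded. Hence $u=x\otimes\alpha$, and likewise $u'=x'\otimes\alpha'$. Now $\alpha(T)\alpha'(T)\,x\wedge x'=0$, so $x$ and $x'$ are proportional.
\end{proof}

\subsection{The block}

Let $k$ be an integer with $\rho k-2\ell^2\ge1$. Let $\theta$ be an $\ell$-form on $\bF^\ell\oplus\bF^k$. For an $\ell\times k$ matrix $Y$ with rows $y_1,\dots,y_\ell$, and for $t\in\bF$, put
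\[ f(Y)=\theta(e_1+y_1,\dots,e_\ell+y_\ell),\qquad \gamma(t)=q^{-\ell k}\sum_Y\psi(tf(Y)). \]
Let $\tau=-\min_{t\ne0}\ord\gamma(t)$.

\begin{proposition}\label{prop:block}
There is a form $\theta$, vanishing on $\bF^k$, such that $\rho k-2\ell^2\le\tau\le\ell k$ and $|\gamma(t)|\le1-2^{2-\ell}$ for all $t\neq0$.
\end{proposition}

\begin{proof}
Every linear combination of minors of $Y$ of sizes $1,\dots,\ell-1$ is the function $f$ of some $\theta$ that vanishes on $\bF^k$. Call a set of cells of $Y$ a chain if it is the main diagonal of a square submatrix. We first partition the cells into chains.

The full diagonals are $\Delta_c=\{(i,c+i):1\le i\le\ell\}$ for $0\le c\le k-\ell$. Group them into batches $\Delta_{c+1},\dots,\Delta_{c+\ell-1}$. In each batch remove from $\Delta_{c+i}$ its cell in row $i$. The removed cells form a chain, so the batch is cut into $\ell$ chains of length $\ell-1$. Fewer than $2\ell^2$ cells lie in no batch, and we make each of them a chain of length one. The number $J$ of chains satisfies $J\le\ell k/(\ell-1)+2\ell^2$.

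Let $\varphi_1,\dots,\varphi_J$ be the corresponding minors, and let $z$ be the number of their common zeros. In $\bF$ we have
\[ z=\sum_Y\prod_{j=1}^J\big(1-\varphi_j(Y)^{q-1}\big). \]
The polynomial being summed has degree $(q-1)\ell k$, so only the monomial $\prod Y_{ic}^{\,q-1}$ contributes. Order monomials lexicographically, reading the cells row by row. The leading monomial of a minor is then its main diagonal. Hence $\prod Y_{ic}^{\,q-1}$ is the leading monomial of $\prod\varphi_j^{q-1}$, and $z\equiv\pm1\pmod p$. Since
\[ \sum_{c\in\bF^J}\ \sum_Y\psi\Big(\sum_jc_j\varphi_j(Y)\Big)=q^Jz, \]
one of the inner sums has valuation at most $J$. We take the corresponding $f=\sum c_j\varphi_j$. Then $\tau\ge\ell k-J\ge\rho k-2\ell^2$. Also $\tau\le\ell k$, because $q^{\ell k}\gamma(t)$ is an algebraic integer.

As $\tau>0$, the polynomial $f$ is not constant. So it is affine in some entry of $Y$, with a nonzero coefficient polynomial. That coefficient has degree at most $\ell-2$ and is affine in each variable. It is therefore nonzero with probability at least $(1-1/q)^{\ell-2}\ge2^{2-\ell}$. When it is nonzero, the sum over that entry vanishes.
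\end{proof}

We fix such a form $\theta$, and put $D=\ell k+\ell+1$.

\begin{proposition}\label{prop:digits}
There are $a_0,a_1,\ldots\in\bF$ such that the numbers
\[ b_j=\sum_{t\ne0}\psi(ta_j)\,\gamma(t)^j \]
have the following property. For each $P\ge1$, the sums $\sum_{j=0}^Pd_jb_j$ with $d_j\in\bZ$ and $|d_j|\le q^D$ include an arithmetic progression with at least $q^{\tau P-1}$ terms.
\end{proposition}

\begin{proof}
Put $B_j(a)=\sum_{t\ne0}\psi(ta)\gamma(t)^j$. Then $B_j(a)+1$ is $q$ times the probability that $f(Y_1)+\dots+f(Y_j)=-a$ for random $Y_1,\dots,Y_j$. So $B_j(a)\in\bZ[1/p]$. We have $\ord B_j(a)\ge-\tau j$ for all $a$, and $\sum_a\psi(-ta)B_j(a)=q\gamma(t)^j$ for $t\ne0$. We can therefore choose $a_j$ with
\[ -\tau j\le\ord b_j\le1-\tau j . \]
We take $a_0=1$, so that $b_0=-1$. By Proposition \ref{prop:block}, $\sum_j|b_j|\le2^{\ell-2}q$.

Write $b_j=\pi_ju_j$, where $\pi_j$ is a power of $p$ and $u_j$ is an integer prime to $p$. As $\tau\ge1$, the quotient $\pi_{j-1}/\pi_j$ is an integer, and it is at most $q^{\tau+1}$. Let $z_P$ be any element of $\pi_P\bZ\cap[0,1]$. There are at least $q^{\tau P-1}$ of these. For $j=P,\dots,1$ in turn, choose $0\le d_j<\pi_{j-1}/\pi_j$ so that
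\[ z_{j-1}:=z_j-d_jb_j\in\pi_{j-1}\bZ . \]
This is possible because $u_j$ is prime to $p$. At the end $z_0$ is an integer with $|z_0|\le1+2^{\ell-2}q^{\tau+2}\le q^D$, and we put $d_0=-z_0$.
\end{proof}

\subsection{The digits}

The digits $d_j$ must be produced by polynomials whose size does not depend on $q$.

\begin{proposition}\label{prop:integers}
There is an integer $\mu$, depending only on $D$, with the following property. For every $q$ and every integer $d$ with $|d|\le q^D$, there is a polynomial $\Psi_d$ over $\bF$ in $2\mu$ variables, of degree at most $\mu+1$, such that
\[ \sum_{y\in\bF^{2\mu}}\psi(t\Psi_d(y))=q^\mu d\qquad\text{for all }t\ne0 . \]
\end{proposition}

\begin{proof}
Say that $d$ has complexity at most $\mu$ if there are polynomials $\varphi,F_1,\dots,F_\mu$ in $\mu$ variables, of degree at most $\mu$, such that
\[ \sum_{y:\,F_1(y)=\dots=F_\mu(y)=0}\psi(t\varphi(y))=d\qquad\text{for all }t\ne0 . \]
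In that case $\Psi_d=\varphi(y)+\sum_iw_iF_i(y)$ has the required property. We can always increase $\mu$ by adding variables and setting them equal to zero.

Suppose $d$ and $d'$ have complexity at most $\mu$. Using disjoint sets of variables shows that $dd'$ has complexity at most $2\mu$. The sum $d+d'$ has complexity at most $\mu+1$: take a new variable $s$ with the equation $s(s-1)=0$, together with $(1-s)F_i+sF_i'$ and $(1-s)\varphi+s\varphi'$.

The integers $0$, $1$ and $q$ have bounded complexity. So does $-1$, by taking the equation $y_1y_2=1$ and $\varphi=y_1$. If $a$ is prime to $p$ and $|a|\le2\sqrt q$, there is an elliptic curve over $\bF$ with $q+1-a$ points \cite[Thm.~4.1]{Waterhouse}. Its Weierstrass equation has $q-a$ affine solutions, so $a$ has bounded complexity. Adding $\pm1$ if necessary, we see that all integers of absolute value at most $T=\lfloor2\sqrt q\rfloor$ have complexity bounded by an absolute constant. Finally $T\ge\sqrt q$, so $|d|$ has at most $2D+1$ digits in base $T$.
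\end{proof}

\subsection{The construction}

For large $m$ put
\[ L=\Big\lfloor\Big(\frac m{k+2\ell^{2\ell-2}}\Big)^{1/(\ell-1)}\Big\rfloor,\qquad P=L^{\ell-1}-1 . \]

\begin{proposition}\label{prop:construction}
Let $m$ be large in terms of $\ell$ and $k$. There are a number $w_0$ and an integer $e$ with the following property. For any polynomials $\Phi_0,\dots,\Phi_P$ in $2\mu$ variables of degree at most $\mu+1$, there is a nonzero $\ell$-form $\omega$ on $\bF^m$ with
\begin{equation}\label{eq:program}
 \wt(\omega)=w_0-q^e\sum_{j=0}^P\ \sum_{t\ne0}\gamma(t)^j\sum_{y\in\bF^{2\mu}}\psi(t\Phi_j(y)) .
\end{equation}
The form $\omega$ vanishes on a subspace of codimension at most $\ell^2L$.
\end{proposition}

\begin{proof}
\emph{The control space.} Take coordinates $x^a_i$ for $1\le a\le\ell-1$ and $0\le i<L$. Take also a coordinate $y_\alpha$ for each monomial $\alpha$ of degree at most $\mu+1$ in $2\mu$ variables, and let $\sigma$ be the one belonging to the constant monomial. Let $H$ be the subspace on which $\sum_ix^a_i=\sigma$ for every $a$. For large $m$ we have $\dim H\le\ell L$. Let $X\subset\bP(H)$ be defined by the quadrics
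\[ x^a_ix^a_{i'}\quad(i\ne i'),\qquad \sigma y_{\alpha\alpha'}-y_\alpha y_{\alpha'}\quad(\deg\alpha\alpha'\le\mu+1). \]

At a point of $X$ with $\sigma=0$, all the $x^a_i$ vanish. At any other point we normalize $\sigma=1$. Then for each $a$ exactly one coordinate $x^a_{i_a}$ is nonzero, and it equals $1$. The $y_\alpha$ are the values of the monomials at a point $y\in\bF^{2\mu}$. So these points of $X$ correspond bijectively to the pairs $(j,y)$ with
\[ j=\sum_ai_aL^{a-1}\in\{0,\dots,P\},\qquad y\in\bF^{2\mu}. \]
We regard $\Phi_j$ as a linear form on $H$, by replacing each monomial $\alpha$ with $y_\alpha$.

Choose linear forms $\phi_1,\dots,\phi_P$ on $H$ as follows. For each $a$ and each $1\le c<L$, take the form $\sum_{i\ge c}x^a_i$ exactly $L^{a-1}$ times. At the point $(j,y)$, exactly $j$ of these forms equal $1$ and the others vanish.

\emph{The form.} Let $E$ and $R$ be as in Proposition \ref{prop:isotropic}. Let $\lambda_1,\dots,\lambda_s$ be a basis of $R\wedge(\wedge^{\ell-3}E^*)\subset\wedge^{\ell-1}E^*$. Both $\dim E$ and $s$ are at most $(\ell^2L)^{\ell-1}$. By the choice of $L$ we may therefore write
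\[ V=E\oplus\bF^s\oplus(\bF^k)^P\oplus V_0 . \]
Let $v^1,\dots,v^s$ be the coordinates on $\bF^s$. For $1\le b\le P$, let $\theta_b$ be the pullback of $\theta$ under the map $V\to\bF^\ell\oplus\bF^k$ given by $\phi_b\otimes\mathrm{id}$ on $E$ and by the projection to the $b$-th copy of $\bF^k$. Put
\[ \eta=\sum_{j=0}^P(x^1_{i_1})_1\wedge\dots\wedge(x^{\ell-1}_{i_{\ell-1}})_{\ell-1}\wedge(\Phi_j)_\ell,\qquad
 \omega=\eta+\sum_{i=1}^sv^i\wedge\lambda_i+\sum_{b=1}^P\theta_b , \]
where $i_1,\dots,i_{\ell-1}$ are the digits of $j$ in base $L$. The form $\omega$ is nonzero, and it vanishes on $\bF^s\oplus(\bF^k)^P\oplus V_0$. Only $\eta$ depends on the $\Phi_j$.

\emph{Its weight.} In the sum $S(\omega)$, fix the components $A\in E^\ell$ of the $\ell$ vectors and sum over the other components. If the vectors of $A$ are dependent, then $\eta(A)=0$, so their contribution does not depend on the $\Phi_j$.

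Suppose they span a subspace $\Lambda$ of dimension $\ell$. The sum over the components in $\bF^s$ is $q^{\ell s}$ if every $\lambda_i$ vanishes on $\Lambda$, and is zero otherwise. A nonzero $2$-form on $\Lambda$ has a nonzero product with some $(\ell-3)$-form. So the condition says that $\Lambda$ is isotropic. By Proposition \ref{prop:isotropic},
\[ A=(x\otimes g_1,\dots,x\otimes g_\ell), \]
where $x\in X$ and the $g_i$ are the rows of a matrix $g\in GL(\ell,\bF)$. If $\sigma(x)=0$, then again $\eta(A)=0$.

Otherwise $x$ is a point $(j,y)$, and $\eta(A)=t\Phi_j(y)$ with $t=\det g$. If $\phi_b(x)=0$, the sum over the $b$-th block is $q^{\ell k}$. If $\phi_b(x)=1$, the substitution $Y\mapsto gY$ shows that it is $q^{\ell k}\gamma(t)$. Each $t\ne0$ is the determinant of $|SL(\ell,\bF)|$ matrices. Therefore
\[ S(\omega)=S_0+q^{\ell(m-\dim E)}\,|SL(\ell,\bF)|\sum_{j=0}^P\sum_{t\ne0}\gamma(t)^j\sum_y\psi(t\Phi_j(y)), \]
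where $S_0$ does not depend on the $\Phi_j$. Now apply \eqref{eq:formula}.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is $m_0=m_0(\ell,\varepsilon)$ such that, for all $m\ge m_0$ and all $q$, the nonzero weights of $C(\ell,m)$ include an arithmetic progression with at least $q^{(\rho-\varepsilon)m}$ terms. All its terms are at most $(1-q^{-m^{2/3}})\,w_\infty$.
\end{theorem}

\begin{proof}
Choose $k$ so large that $\rho k-2\ell^2\ge1$ and $(\rho k-2\ell^2)/(k+2\ell^{2\ell-2})>\rho-\varepsilon$. Given integers $d_j$ with $|d_j|\le q^D$, take $\Phi_j=a_j+\Psi_{d_j}$ in \eqref{eq:program}. This gives
\[ \wt(\omega)=w_0-q^{e+\mu}\sum_{j=0}^Pd_jb_j . \]
By Proposition \ref{prop:digits} these weights include a progression with at least $q^{\tau P-1}$ terms. As $m\to\infty$ we have $P/m\to1/(k+2\ell^{2\ell-2})$. Hence $\tau P-1\ge(\rho-\varepsilon)m$ for large $m$. None of $k$, $\mu$, $L$ and $P$ depends on $q$. The last assertion follows from Proposition \ref{prop:formula}, since $\ell^3L\le m^{2/3}$ for large $m$.
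\end{proof}

\section{Divisibility of the weights}\label{sec:upper}

In this section $\omega$ is viewed as a polynomial of degree $\ell$ in the $\ell m$ coordinates of $x_1,\dots,x_\ell$. The theorem of Ax \cite{Ax} gives $\ord S(\omega)\ge m$, as does \eqref{eq:formula}. We show that if $\omega$ has many singular tuples, then $S(\omega)$ is almost as divisible as the exponential sum of a polynomial of degree $\ell-1$. Our decompositions of $\omega$ exist only over the algebraic closure $\bar\bF$. For this reason we bound Frobenius eigenvalues rather than the sums themselves.

\subsection{Covers of a form}

For a polynomial $F$ in $N$ variables, let $H^i_c(F)$ be the compactly supported \'etale cohomology of $\bA^N_{\bar\bF}$ with coefficients in the Artin--Schreier sheaf $\mathcal L_\psi(F)$. The coefficient field is $\bar{\mathbb Q}_{\ell'}$ for a prime $\ell'\ne p$. We identify it abstractly with $\bar{\mathbb Q}_p$, so that $\ord$ is defined on it. If $F$ is defined over $\bF_{q^e}$ and $\alpha$ is an eigenvalue of the corresponding Frobenius on some $H^i_c(F)$, we call $\ord(\alpha)/e$ a slope of $F$. The slopes do not depend on the choice of $e$.

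The next proof follows the method by which Esnault and Katz \cite{EK} pass from point counts to cohomology.

\begin{lemma}\label{lem:slopes}
Give the variables $z_1,\dots,z_N$ degrees $w_i\in[0,1]$, and suppose every monomial of $F$ has weighted degree at most $1$. Then every slope of $F$ is at least $w=\sum w_i$.
\end{lemma}

\begin{proof}
We use two known results.

The first is the estimate of Adolphson and Sperber \cite[Thm.~1.2]{AS}. If $F$ involves every variable, the normalized valuation of its exponential sum is at least the least $c$ such that $c$ times the Newton polyhedron of $F$ contains a lattice point with positive coordinates. Under our hypothesis $c\ge w$. A missing variable contributes a factor equal to the size of the field, and $w_i\le1$. So in all cases the sum of $\psi(\operatorname{Tr}F)$ over $\bF_{q^e}^N$ has valuation at least $ew$, whenever $F$ is defined over $\bF_{q^e}$.

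The second is Deligne's weak Lefschetz theorem \cite[\S3.4]{Katz}, in its Poincar\'e dual form. For a general affine hyperplane $\Pi\subset\bA^N$, the Gysin map
\[ H^{i-2}_c(F|_\Pi)(-1)\longrightarrow H^i_c(F) \]
is surjective for $i>N$.

We argue by induction on $N$, the case $N=0$ being clear. Enlarge $\bF$ so that $F$ and $\Pi$ are defined over it. Let $w_1$ be the largest degree. On $\Pi$ the variable $z_1$ is an affine function of the others, so $F|_\Pi$ satisfies the hypothesis with the degrees $w_2,\dots,w_N$. Hence for $i>N$ the slopes on $H^i_c(F)$ are at least $1+w-w_1\ge w$. For $i<N$ the group vanishes, as $\bA^N$ is smooth and affine.

Let $\alpha_1,\alpha_2,\dots$ be the eigenvalues on $H^N_c(F)$. The trace formula and the first result now give $\ord\sum_j\alpha_j^e\ge ew$ for every $e\ge1$. So the power series of $\sum_j\alpha_jT/(1-\alpha_jT)$ converges for $\ord T>-w$. This rational function then has no pole in that disc, which means that $\ord\alpha_j\ge w$ for all $j$.
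\end{proof}

\begin{definition}
A cover of $\omega$ is a pair of finite sets $\cA,\cB$ of homogeneous polynomials over $\bar\bF$, of degrees between $1$ and $\ell-1$, such that $\omega$ lies in the ideal $(\cA)+(\cB)^2$. Its cost is $|\cA|+\frac12|\cB|$.
\end{definition}

\begin{proposition}\label{prop:cover}
If $\omega$ has a cover of cost $c$, then
\[ \ord S(\omega)\ge\frac{\ell m-c}{\ell-1} . \]
\end{proposition}

\begin{proof}
List the members of $\cA$ and $\cB$ as $y_1,\dots,y_s$, with degrees $d_i$. Put $u_i=1$ for those in $\cA$ and $u_i=\frac12$ for those in $\cB$. We can write $\omega(x)=G(x,y_1(x),\dots,y_s(x))$, where $G(x,a)$ is homogeneous of degree $\ell$ when $a_i$ has degree $d_i$. We can arrange that every monomial of $G$ contains either one $a_i$ from $\cA$ or two factors $a_i$ from $\cB$. Put
\[ F(x,a,b)=G(x,a)+\sum_{i=1}^sb_i\,(y_i(x)-a_i). \]
Integrating over $b$ restricts to the graph $a=y(x)$, and gives
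\[ H^i_c(F)\cong H^{i-2s}_c(\omega)(-s). \]

Give each coordinate of $x$, each $a_i$ and each $b_i$ the respective degrees
\[ \frac1{\ell-1},\qquad\frac{d_i-u_i}{\ell-1},\qquad1-\frac{d_i}{\ell-1}. \]
These lie in $[0,1]$, and every monomial of $F$ has weighted degree at most $1$. The sum of all the degrees is $s+(\ell m-c)/(\ell-1)$. By Lemma \ref{lem:slopes}, every slope of $\omega$ is at least $(\ell m-c)/(\ell-1)$. The trace formula over $\bF$ finishes the proof.
\end{proof}

\subsection{Covers from the singular tuples}

Let $g=g(\omega)$ be the codimension of $Z(\omega)$ in $\bar V^{\ell-1}$, where $\bar V=V\otimes\bar\bF$. This is the geometric rank of \cite{KMZ}, and $0\le g\le m$. The following bound is well known (compare \cite{KMZ,CM}).

\begin{lemma}\label{lem:size}
$S(\omega)\le(\ell-1)^g\,q^{\ell m-g}$.
\end{lemma}

\begin{proof}
Take $g$ general linear combinations, over $\bar\bF$, of the equations of $Z(\omega)$. They define a variety of pure codimension $g$ and degree at most $(\ell-1)^g$ that contains $Z(\omega)$. An irreducible affine variety of dimension $d$ and degree $\Delta$ has at most $\Delta q^d$ points with coordinates in $\bF$. This follows by induction, cutting with the $q$ hyperplanes on which a nonconstant coordinate takes a value in $\bF$. Now use \eqref{eq:formula}.
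\end{proof}

We obtain covers by expanding $\omega$ at a smooth point. Such expansions are used to bound ranks of tensors in \cite{CM,KLP}, and Schur complements are used for that purpose in \cite{MZ}. They give the first cover below. The second and third covers use the fact that $\omega$ is alternating. The saving they provide absorbs the factor $(\ell-1)^g$ of Lemma \ref{lem:size}.

\begin{proposition}\label{prop:covers}
Put $\kappa=2^{\ell-1}\ell!$. Every $\ell$-form has a cover of cost at most $\big(\ell-1-\frac1{4\kappa}\big)g$. Every $3$-form has a cover of cost at most $\frac32g$.
\end{proposition}

\begin{proof}
For $x\in\bar V^{\ell-2}$ let $M(x)$ be the $2$-form $\omega(x,\cdot,\cdot)$. Over the set where $M(x)$ has rank $\beta$, the variety $Z(\omega)$ is a vector bundle of rank $m-\beta$. So for some $\beta$ this set has an irreducible component $X$ whose codimension $\delta$ satisfies
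\[ \beta+\delta=g . \]
Let $x^0$ be a smooth point of $X$. Let $K$ be the radical of $M(x^0)$, and choose $U$ with $\bar V=U\oplus K$, so that $\dim U=\beta$.

We work with formal power series in $h=(h_1,\dots,h_{\ell-2})$, where $x=x^0+h$. The ideal of $X$ is generated by $\delta$ series $f_1,\dots,f_\delta$ without constant term. Write
\[ M(x^0+h)=\begin{pmatrix}A&B\\-B^{T}&C\end{pmatrix}. \]
Here $A$ is invertible and $B(0)=0$. Since $M$ has rank $\beta$ along $X$, the Schur complement vanishes on $X$. That is,
\begin{equation}\label{eq:schur}
 C+B^TA^{-1}B=\sum_{a=1}^\delta f_aW_a
\end{equation}
for some matrices $W_a$ of power series.

\emph{First cover.} For $y=y_U+y_K$ put $\xi(y)=y_U+A^{-1}By_K$. Then
\[ M(x^0+h)(y,z)=\xi(y)^TA\,\xi(z)+\sum_af_a\cdot y_K^TW_az_K . \]
The part of the left side of degree $\ell-2$ in $h$ is $\omega(h,y,z)$. So $\omega$ lies in the ideal generated by two families. One consists of the parts of the $\beta$ coordinates of $\xi(y)$ that have degree $0,\dots,\ell-2$ in $h$. The other consists of the parts of the $f_a$ of degree $1,\dots,\ell-2$. This is a cover with $\cB$ empty and cost at most
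\[ c_1=(\ell-1)\beta+(\ell-2)\delta . \]

\emph{Second cover.} For $I\subset\{1,\dots,\ell-2\}$ and a power series $\varphi$, let $\varphi_I$ be the part of $\varphi$ that is linear in each $h_i$ with $i\in I$ and does not involve the other $h_i$. Let $\omega_I$ be obtained from $\omega$ by putting $x^0_i$ in the $i$-th argument for each $i\le\ell-2$ outside $I$. It is alternating in its remaining $|I|+2$ arguments. For $y,z\in K$, equation \eqref{eq:schur} gives
\begin{equation}\label{eq:multi}
 \omega_I(h_I,y,z)=-\!\!\sum_{I_1\sqcup I_2\sqcup I_3=I}\!\!(B_{I_1}y)^T(A^{-1})_{I_2}(B_{I_3}z)
 +\sum_a\ \sum_{I_1\sqcup I_2=I}f_{a,I_1}\cdot y^TW_{a,I_2}z .
\end{equation}
In the first sum we may assume that $I_1$ and $I_3$ are nonempty, and in the second that $I_1$ is nonempty. The entries of $B_{I_1}y$ are the values $\omega_{I_1}(h_{I_1},u,y)$, where $u$ runs over a basis of $U$.

Write the $\ell$ arguments of $\omega$ as $u_i+k_i$ with $u_i\in U$ and $k_i\in K$. Let $\cB$ consist of the $\ell\beta$ coordinates of the $u_i$. Consider the multilinear forms $f_{a,I}$ with $I$ nonempty, and $y^TW_{a,I}z$ with $|I|<\ell-2$. Let $\cA$ consist of all polynomials obtained by substituting distinct vectors among $k_1,\dots,k_\ell$ for the arguments of these forms. They have degrees between $1$ and $\ell-1$, and $|\cA|\le\kappa\delta$.

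We claim that, for every $I$, every constant vector $v\in\bar V$ and all distinct indices $j_1,\dots,j_{|I|+1}$,
\begin{equation}\label{eq:claim}
 \omega_I(v,k_{j_1},\dots,k_{j_{|I|+1}})\in(\cA).
\end{equation}
For empty $I$ the left side is zero, since $K$ is the radical of $M(x^0)$. Let $I$ be nonempty, and apply \eqref{eq:multi}, in which $v$ is now one of the $h_i$.

In a term of the first sum, one of $I_1$ and $I_3$, say $I_1$, does not contain the position of $v$. The entries of $B_{I_1}y$ then have exactly one constant argument $u$, all the others being among the $k_j$. Since $\omega_{I_1}$ is alternating and $|I_1|<|I|$, they lie in $(\cA)$ by induction. In a term of the second sum, one of the two factors does not involve $v$, and that factor belongs to $\cA$. This proves the claim.

Now expand $\omega(u_1+k_1,\dots,u_\ell+k_\ell)$. The terms with at least two arguments $u_i$ lie in $(\cB)^2$. The other terms lie in $(\cA)$, by \eqref{eq:claim} with $I=\{1,\dots,\ell-2\}$ and linearity in $v$. So we have a cover of cost at most
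\[ c_2=\tfrac12\ell\beta+\kappa\delta . \]
With $t=1/(2\kappa)$ we get
\[ \min(c_1,c_2)\le(1-t)c_1+tc_2\le\Big(\ell-1-\frac1{4\kappa}\Big)\beta+\Big(\ell-\frac32\Big)\delta\le\Big(\ell-1-\frac1{4\kappa}\Big)g . \]

\emph{Third cover.} Let $\ell=3$, and let $T\subset\bar V$ be the tangent space of $X$ at $x^0$. It has codimension $\delta$. For $I=\{1\}$ the first sum in \eqref{eq:multi} is empty, so $\omega(T,K,K)=0$.

The closure of the bundle over $X$ has the largest possible dimension, so it is an irreducible component of $Z(\omega)$. It is therefore stable under the connected group $GL(2,\bar\bF)$, which acts on $Z(\omega)$ by recombining the two vectors. For $y\in K$ this component contains $(x^0,y)$, and hence $(x^0+sy,y)$ for all scalars $s$. So the line $x^0+sy$ lies in the closure of $X$, which shows that $K\subset T$.

Choose coordinates adapted to $K\subset T\subset\bar V$. In each of the three arguments, put into $\cA$ the $\delta$ coordinates that vanish on $T$, and into $\cB$ the other $\beta-\delta$ coordinates that vanish on $K$. Since $\omega(T,K,K)=0$, every monomial of $\omega$ has a factor from $\cA$ or two factors from $\cB$. The cost is $3\delta+\frac32(\beta-\delta)=\frac32g$.
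\end{proof}

Propositions \ref{prop:cover} and \ref{prop:covers} give the divisibility theorem.

\begin{theorem}\label{thm:div}
Put $\vartheta_3=\frac34$, and $\vartheta_\ell=1-\frac1{4\kappa(\ell-1)}$ for $\ell\ge4$. Over every finite field, every $\ell$-form satisfies
\[ \ord S(\omega)\ge\frac{\ell m}{\ell-1}-\vartheta_\ell\,g(\omega). \]
\end{theorem}

\subsection{The number of weights}

\begin{theorem}\label{thm:main}
Put $q_0(\ell)=(\ell-1)^{1/(1-\vartheta_\ell)}$, so that $q_0(3)=16$.
\begin{enumerate}
\item For all $q$ and all $m\ge m_0(\ell,\varepsilon)$ we have $N(\ell,m,q)\ge q^{(\rho-\varepsilon)m}$.
\item For all $m$ and all $q\ge q_0(\ell)$ we have $N(\ell,m,q)\le(m+1)\,q^{\rho m}$.
\item For all $m$ and all $q$ we have $N(\ell,m,q)\le(m+1)\,(3/2)^m\,q^{\rho m}$.
\end{enumerate}
In particular $N(\ell,m,q)=n^{1-1/(\ell-1)+o(1)}$ as $m\to\infty$, uniformly for $q\ge q_0(\ell)$.
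\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:lower}. For the others we count the values of $S(\omega)$ separately for each of the $m+1$ values of $g$. At most $Bq^{-v}$ positive integers up to $B$ have valuation at least $v$. Note that $\rho=\ell-\ell/(\ell-1)$. By Lemma \ref{lem:size} and Theorem \ref{thm:div}, the number of values for a given $g$ is at most
\begin{equation}\label{eq:count}
 \big((\ell-1)\,q^{\vartheta_\ell-1}\big)^g\,q^{\rho m}.
\end{equation}
For $q\ge q_0(\ell)$ this is at most $q^{\rho m}$, which proves the second assertion.

For the third, put $g_0=m/(\ell-1)$, so that $(\ell-1)m=\rho m+g_0$. If $q<\ell-1$, the bounds $S(\omega)\le q^{\ell m}$ and $\ord S(\omega)\ge m$ leave at most $q^{g_0}q^{\rho m}$ values in all. Let $q\ge\ell-1$. For $g\le g_0$ we use \eqref{eq:count}. For $g>g_0$, Lemma \ref{lem:size} and $\ord S(\omega)\ge m$ leave at most $((\ell-1)/q)^gq^{(\ell-1)m}$ values. In every case the bound is at most $(\ell-1)^{g_0}q^{\rho m}$, and $(\ell-1)^{1/(\ell-1)}<3/2$.
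\end{proof}

\section{The low weights and their multiplicities}\label{sec:low}

In this section $q$ is arbitrary, and implied constants depend only on $\ell$. We use two facts about a $d$-linear form $T$ over a finite field, where $d\ge2$.
\begin{itemize}
\item Restricting $T$ to subspaces does not decrease its bias \cite{Lovett}.
\item If $\bias(T)\ge q^{-r}$, then $T$ is a sum of $O_d(r)$ products, each of two multilinear forms in complementary nonempty sets of arguments. For $d=2$ this is linear algebra. For $d\ge3$ it is the theorem of Chen and Ye \cite{ChenYe}.
\end{itemize}

\begin{theorem}\label{thm:allq}
Let $r=r(m)$ satisfy $r\ge m^{2/3}$ and $r=o(m)$. For every $q$, the number of distinct weights of $C(\ell,m)$ that are at most $(1-q^{-r})w_\infty$ is $n^{1-1/(\ell-1)+o(1)}$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. If $\bias(\omega)\ge q^{-r}$, write $\omega$ as a sum of $O(r)$ products and take one factor from each. This is a cover of cost $O(r)$. Proposition \ref{prop:cover} and the bound $S(\omega)\le q^{\ell m}$ leave at most $q^{\rho m+O(r)}$ values of $S(\omega)$.
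\end{proof}

We turn to multiplicities. For Reed--Muller codes of fixed order, Kaufman, Lovett and Porat \cite{KLPorat} estimated the logarithm of the number of low weight words up to a constant factor. For Grassmann codes we obtain an asymptotic formula. Put
\[ E_s=\binom m\ell-\binom{m-s}\ell . \]
This is the dimension of the space of forms that vanish on a given subspace of codimension $s$.

\begin{theorem}\label{thm:mult}
There is $c=c(\ell)>0$ such that, for all $q$ and all integers $1\le s\le cm$, the number of codewords of $C(\ell,m)$ of weight at most $(1-q^{-\ell s})w_\infty$ is
\[ q^{E_s+O(sm+m^{\ell-2})} . \]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:formula} the number is at least $q^{E_s}$.

Let $V'=\ker e$ be a hyperplane. Split the sum $S(\omega)$ according to the vector $(e(x_1),\dots,e(x_\ell))$. Since $\omega$ is invariant under $SL(\ell,\bF)$, all nonzero values of this vector contribute as much as $(1,0,\dots,0)$. Hence
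\begin{equation}\label{eq:hyperplane}
 \bias(\omega)\le q^{-\ell}\bias(\omega|_{V'})+\max_{x\notin V'}\bias(\iota_x\omega|_{V'}).
\end{equation}
For $j\ge-1$ put $r_j=\ell j+2^{-j}$, and let $A_j(m)$ be the number of forms on $\bF^m$ with bias at least $q^{-r_j}$. Then $A_{-1}(m)=0$. We claim that there is a constant $C_1$ such that, for $j\ge0$,
\begin{equation}\label{eq:recursion}
 A_j(m)\le q^{C_1(j+1)^2m^{\ell-2}}+q^{m+\binom{m-1}{\ell-1}}A_{j-1}(m-1).
\end{equation}

Write a form $\omega$ counted by $A_j(m)$ as a sum of $O(j+1)$ products. Let $U$ be the common kernel of those factors that are linear forms. Then $U$ has codimension $O(j+1)$, and $\omega|_U$ is a sum of $O(j+1)$ products whose factors have at most $\ell-2$ arguments. Call $x\in V$ low if $\bias(\iota_x\omega|_U)\ge q^{-r_j-j-1}$.

Suppose first that $U$ and the low vectors span $V$. Choose a basis of a complement of $U$ consisting of low vectors. For each of them, $\iota_x\omega|_U$ is a sum of $O(j+1)$ products whose factors have at most $\ell-2$ arguments. The form $\omega$ is determined by $U$, these vectors, all the products just described, and its values on those tuples of basis vectors that contain at least two of the chosen vectors. These data can be written down with $O((j+1)^2m^{\ell-2})$ elements of $\bF$. This accounts for the first term of \eqref{eq:recursion}.

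Otherwise some hyperplane $V'$ contains $U$ and all the low vectors. For $x\notin V'$ we then have
\[ \bias(\iota_x\omega|_{V'})\le\bias(\iota_x\omega|_U)<q^{-r_j-j-1}. \]
Since $1-2^{-j-1}\ge2^{-2^{-j}}$, inequality \eqref{eq:hyperplane} gives
\[ \bias(\omega|_{V'})\ge q^{\ell-r_j}(1-q^{-j-1})\ge q^{\ell-r_j-2^{-j}}=q^{-r_{j-1}} . \]
There are fewer than $q^m$ hyperplanes, and a form on $V'$ has $q^{\binom{m-1}{\ell-1}}$ extensions to $V$. This proves \eqref{eq:recursion}.

Iterating \eqref{eq:recursion}, we get
\[ A_s(m)\le\sum_{i=0}^sq^{\,im+E_i+C_1(s-i+1)^2m^{\ell-2}} . \]
If $c$ is small and $1\le s\le cm$, then
\[ E_s-E_i\ge(s-i)\binom{m-s}{\ell-1}\ge3C_1(s-i)^2m^{\ell-2}. \]
Also $(s-i+1)^2\le3(s-i)^2+1$. So each term of the sum is at most $q^{E_s+sm+C_1m^{\ell-2}}$.
\end{proof}

\section{Concluding remarks: Individual weights and small fields}

The construction of Section \ref{sec:lower} also shows that individual weights of $C(3,m)$ are as complicated as point counts of varieties. Take $\ell=3$, and let $X\subset\bP(H)$ be defined by quadrics. After a Veronese embedding, every projective variety is of this kind. Let $\lambda_1,\dots,\lambda_s$ span $R$, and put $\omega=\sum v^i\wedge\lambda_i$ on $E\oplus\bF^s$. Then $q^{-3s}S(\omega)$ counts the triples in $E$ that span an isotropic subspace. By Proposition \ref{prop:isotropic} this number is
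\[ 1+(q^3-1)\,|\bP(E)|+\big((q^2+q+1)(q^3-1)(q^3-q)+|GL(3,\bF)|\big)\,|X(\bF)| . \]
So the weight of $\omega$ determines $|X(\bF)|$. If the quadrics have integer coefficients, one integral form does this for all $q$. \\

Two questions are left open. First, for $q<q_0(\ell)$ we have not determined the exponent of $N(\ell,m,q)$ exactly, and our value of $q_0(\ell)$ is very large when $\ell\ge4$. By Theorem \ref{thm:allq}, the exponent could exceed $1-1/(\ell-1)$ only because of weights exponentially close to $w_\infty$. To rule this out, it would be enough to show that every $\ell$-form has a cover of cost at most $(\ell-1)\log_q(1/\bias(\omega))+o(m)$. Second, the threshold $m_0$ is large, so the lower bound says nothing about particular small codes such as $C(3,9)$.

\end{document}
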